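\documentclass[oneside,a4paper,11pt,reqno]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{coro}{Corollary}[section]

\def\PP{\mathbb{P}}
\def\ZZ{\mathbb{Z}}

\begin{document}

\title[Persistence in correlated Gaussian environment]{A short proof of the
persistence bounds for random walks and branching processes in correlated
Gaussian environment}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of the estimates of Aurzada, Devulder,
Guillotin-Plantard and P\`ene \cite{ADGP} on the persistence probability of a
random walk in a correlated Gaussian environment, and on the extinction time,
total size and maximal size of the associated branching process. The proof cuts
a passage from $n$ to $0$ into $n$ one-step descents, takes logarithms and uses
stationarity. It needs no persistence or small deviation estimate for the
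potential, and it improves the error terms in the lower bounds.
\end{abstract}

\maketitle

\section{Introduction and main results}

\subsection{Random walks in a correlated environment}
A {\it random walk in random environment} describes a particle whose transition
probabilities depend on the site and are themselves random. On $\ZZ$, the
{\it environment} is a stationary sequence $\omega=(\omega_i)_{i\in\ZZ}$ in
$(0,1)$, with law $P$. Once $\omega$ is fixed, the walk $S=(S_n)_{n\ge0}$ jumps
from $i$ to $i+1$ with probability $\omega_i$, and to $i-1$ otherwise. Its law
when $S_0=x$ is the {\it quenched law} $P^x_\omega$. We put
$P_\omega:=P_\omega^0$ and call $\PP:=\int P_\omega\,{\rm d}P(\omega)$ the
{\it annealed law}. The symbols $E$ and $E_\omega$ stand for expectation under
$P$ and $P_\omega$.

The theory for independent $\omega_i$ goes back to Solomon \cite{Sol} and Sinai
\cite{Sin}; see Zeitouni \cite{Zei} for an account. We consider the correlated
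model proposed by Oshanin, Rosso and Schehr \cite{ORS}. Define the
{\it potential} $V$ by
$$
X_i:=\log\frac{1-\omega_i}{\omega_i},\qquad V(0):=0,\qquad V(i)-V(i-1):=X_i,
\qquad i\in\ZZ .
$$
Throughout, $(X_i)_{i\in\ZZ}$ is a stationary centered Gaussian process of
variance $1$. Its correlations $r(j):=E[X_0X_j]$ satisfy
\begin{equation}\label{hyp}
r\ge0\qquad\text{and}\qquad
\sigma_n^2:={\rm Var}(V(n))=\sum_{i,j=1}^n r(i-j)=n^{2H}\ell(n),
\end{equation}
where $H\in[\frac12,1)$ and $\ell$ is slowly varying at infinity. In \cite{ADGP},
$r$ is assumed non-negative and $(2H-2)$-regularly varying, which implies
\eqref{hyp} by Karamata's theorem \cite[Prop.~1.5.8, 1.5.9a]{BGT}. Condition
\eqref{hyp} also holds, with $\ell=1$, when $V$ is a fractional Brownian motion
$B_H$ sampled at the integers.

The inverse $b(x):=\min\{n\ge1:\sigma_n\ge x\}$ is $1/H$-regularly varying
\cite[Thm.~1.5.12]{BGT}. Hence
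\begin{equation}\label{defL}
\frac{x}{b(x)}=x^{-\frac{1-H}{H}}L(x)
\end{equation}
with $L$ slowly varying, and $L(x)\to1$ if $V=B_H$. Let
$\tau(k):=\inf\{n\ge1:S_n=k\}$. The {\it persistence probability} is
$\PP[\min_{1\le k\le N}S_k>-1]=\PP[\tau(-1)>N]$, and we prove the following
bounds for it.

\begin{thm}\label{persist}
Assume \eqref{hyp}. There are $c,C>0$ such that, for all large $N$,
\begin{equation}\label{main}
\frac{c\,L(\log N)}{\sqrt{\log\log N}}
\le (\log N)^{\frac{1-H}{H}}\;\PP[\tau(-1)>N]
\le C\,L(\log N)\sqrt{\log\log N}.
\end{equation}
If $V=B_H$, then \eqref{main} holds with $L$ replaced by $1$.
\end{thm}

This contains Theorem~1 of \cite{ADGP}. That theorem places the middle term of
\eqref{main} between $1/L_0(\log N)$ and $L_0(\log N)$ for some slowly varying
$L_0$, and between $e^{-c'\sqrt{\log\log N}}$ and $(\log\log N)^{c'}$ when
$V=B_H$. By \eqref{main}, one can take $L_0(x)=\max\{L(x),1/L(x)\}\log x$ and
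$c'=1$.

\subsection{Branching processes in a random environment}
Branching processes whose offspring law changes randomly with the generation
were introduced by Smith and Wilkinson \cite{SW}. One of them is encoded in the
path of $S$. Put $Z_0:=1$ and, for $k\ge1$, let $Z_k$ count the jumps from $k-1$
to $k$ before time $\tau(-1)$. This time is a.s.\ finite, as Lemma~\ref{far} will
show without using $Z$. Each jump from $k-1$ to $k$ (or the start, if $k=0$) is
followed by $j$ jumps from $k$ to $k+1$ before the next jump from $k$ to $k-1$
with probability $(1-\omega_k)\omega_k^j$, independently of the others. Under
$P_\omega$, the process $Z$ is therefore a branching process with geometric
offspring laws, of mean $e^{-X_k}$ in generation $k$. This correspondence is
classical \cite{KKS}, and we only need that
\begin{equation}\label{branch}
\tau(-1)=2\sum_{k\ge0}Z_k-1,\qquad E_\omega[Z_k]=e^{-(X_0+\dots+X_{k-1})}.
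\end{equation}

Both sides of \eqref{main} are slowly varying functions of $\log N$. The first
identity in \eqref{branch} thus gives our next statement.

\begin{coro}[{\bf Total population size}]\label{total}
Theorem~\ref{persist} remains true with $\PP[\sum_{k\ge0}Z_k>N]$ in place of
$\PP[\tau(-1)>N]$.
\end{coro}

The same proof handles the extinction time $\mathcal T:=\inf\{n\ge1:Z_n=0\}$.
The result is Theorem~2 of \cite{ADGP}, with the unspecified power of $\log n$
in its lower bound made explicit.

\begin{thm}[{\bf Extinction time}]\label{extinct}
Assume \eqref{hyp}. There is $c>0$ such that, for all large $n$,
$$
c\,n^{-(1-H)}\frac{\sqrt{\ell(n)}}{\log n}\le\PP[\mathcal T>n]
\le 2\,n^{-(1-H)}\sqrt{\ell(n)}.
$$
\end{thm}

\begin{coro}[{\bf Maximum population size}]
Theorem~\ref{persist} remains true with $\PP[\sup_{k\ge0}Z_k>N]$ in place of
$\PP[\tau(-1)>N]$.
\end{coro}

\begin{proof}
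We argue as in \cite{Afa,ADGP}. Since
$\sup_kZ_k\le\sum_kZ_k\le\mathcal T\sup_kZ_k$,
$$
\PP\Big[\sum_kZ_k>N^2\Big]-\PP[\mathcal T>N]\le\PP\Big[\sup_kZ_k>N\Big]
\le\PP\Big[\sum_kZ_k>N\Big].
$$
Corollary~\ref{total} applies to both sums, and $\PP[\mathcal T>N]$ is negligible
by Theorem~\ref{extinct}.
\end{proof}

\noindent{\bf Remark (earlier proofs).}
The proof in \cite{ADGP} constructs sets of bad and of good environments and
studies the walk on each. It then estimates their probabilities with the
persistence theorem of Aurzada, Guillotin-Plantard and P\`ene \cite{AGPP},
Slepian's lemma and a small deviation inequality. Chen and Guillotin-Plantard
\cite{CG} treat more general offspring laws and shorten the upper bound, but they
also rely on \cite{AGPP} and keep the good environments for the lower bound. The
main simplification here is Lemma~\ref{slow}, which obtains the lower bound from
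the law of the single variable $V(n)$. We do not claim that the logarithmic
factors are optimal: for independent environments, Afanasyev \cite{Afa} proved
that $\PP[\tau(-1)>N]\sim c/\log N$.

\smallskip
\noindent{\bf Remark (sources of the ideas).}
Lemma~\ref{far} is the upper bound in Theorem~2 of \cite{ADGP} with an explicit
constant. Its proof is a discrete form of Molchan's argument \cite{Mol}, which is
also used in \cite{AG,ADGP}. The splitting in Lemma~\ref{fast} follows
\cite[Section~3]{CG}. One-step passage times appear already in \cite{Sol}, and
averaging the logarithms of their transforms is standard in large deviation
theory \cite{CGZ}. The barrier estimate in \eqref{cross} is of Golosov's type
\cite{Gol}. Lemma~\ref{slow} combines these tools with a counting argument by
stationarity. The counting, including the truncation at level $\sqrt{\log n}$, is
analogous to that used in \cite{AGPP} for the records of the potential (see also
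\cite{LS}); we apply it to the descents of the walk.

\medskip
We shall use three standard facts. First, put $\sigma_0:=0$. As $r\ge0$, we have
$\sigma_{m+n}^2\ge\sigma_m^2+\sigma_n^2$. So $(\sigma_n)$ is increasing and, for
integers $k,n\ge1$,
\begin{equation}\label{sigma}
\sigma_{kn}\ge\sqrt k\,\sigma_n,\qquad \sigma_n\ge\sqrt n\ge\log(n+1).
\end{equation}
Second, the Sudakov--Fernique inequality \cite[Thm.~2.2.3]{AT} says that
$E[\max_kY_k]\le E[\max_kY'_k]$ for centered Gaussian vectors such that
$E[(Y_k-Y_j)^2]\le E[(Y'_k-Y'_j)^2]$ for all $j,k$. Since
$\sigma_{k-j}^2\le\sigma_k^2-\sigma_j^2$ for $j\le k$, it applies to $Y_k=V(k)$
and $Y_k'=B(\sigma_k^2)$, where $B$ is a Brownian motion. By the reflection
principle,
\begin{equation}\label{max}
E\Big[\max_{0\le k\le n}V(k)\Big]\le E\big[|B(\sigma_n^2)|\big]\le\sigma_n.
\end{equation}
Third, the walk leaves every finite interval a.s., and the gambler's ruin formula
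\cite[(2.1.4)]{Zei} gives, for $n\ge1$,
\begin{equation}\label{ruin}
D_n:=P^n_\omega[\tau(0)<\tau(n+1)]=\frac{e^{V(n)}}{\sum_{k=0}^ne^{V(k)}}.
\end{equation}

Section~\ref{secupper} proves the upper bound in Theorem~\ref{persist}, and
Section~\ref{seclower} the lower bound. Theorem~\ref{extinct} is read off from
the same three lemmas in Section~\ref{secext}.

\section{Proof of the upper bound in Theorem \ref{persist}}\label{secupper}

\subsection{Reaching a distant site}
For $n\ge1$, let $p_n:=\PP[\tau(n)<\tau(-1)]$. This sequence is non-increasing.

\begin{lem}\label{far}
For every $n\ge1$, we have $p_n\le2\sigma_n/n$. In particular, $\tau(-1)<\infty$
a.s.
\end{lem}

\begin{proof}
For $1\le x\le n$, let $s_x:=P^x_\omega[\tau(n+1)<\tau(x-1)]$. By stationarity,
$E[s_x]=p_{n+1-x}\ge p_n$. To go from $n$ to $0$ while avoiding $n+1$, the walk
must descend from $x$ to $x-1$ while avoiding $n+1$, for $x=n,\dots,1$ in turn.
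The strong Markov property gives
$$
D_n=\prod_{x=1}^n(1-s_x)\le\exp\Big(-\sum_{x=1}^ns_x\Big).
$$
Take logarithms and expectations, and use \eqref{ruin}, \eqref{max} and
\eqref{sigma}:
$$
np_n\le E[-\log D_n]\le\log(n+1)+E\Big[\max_{0\le k\le n}V(k)\Big]-E[V(n)]
\le2\sigma_n .
$$
Finally, $\PP[\tau(-1)=\infty]\le p_n$ for all $n$, and $\sigma_n/n\to0$ because
$H<1$.
\end{proof}

\subsection{Leaving a short interval}

\begin{lem}\label{fast}
If $n\ge2$ and $\log N\ge4\sigma_n\sqrt{\log n}$, then
$\PP[\tau(-1)>N]\le p_n+3/n$.
\end{lem}

\begin{proof}
If $\tau(-1)<\tau(n)$, then $Z_k=0$ for $k\ge n$. So, by \eqref{branch},
$$
\PP[\tau(-1)>N]\le p_n+\PP\Big[2\sum_{k<n}Z_k>N\Big].
$$
Let $a:=2\sigma_n\sqrt{\log n}$. Then $N\ge e^{2a}$, and $e^a\ge n^2$ by
\eqref{sigma}. For $k<n$, the variable $\log E_\omega[Z_k]$ is centered Gaussian
with variance at most $\sigma_n^2$, so it exceeds $a$ with probability at most
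$e^{-a^2/(2\sigma_n^2)}=n^{-2}$. Hence, outside a set of environments of
probability at most $1/n$, we have $E_\omega[Z_k]\le e^a$ for all $k<n$. For
these environments, Markov's inequality gives
$P_\omega[2\sum_{k<n}Z_k>N]\le2ne^a/N\le2/n$.
\end{proof}

To conclude, let $N$ be large and set
$$
m:=b(\log N),\qquad k:=\lceil16\log m\rceil,\qquad n:=\lfloor(m-1)/k\rfloor .
$$
By \eqref{sigma}, $\sqrt k\,\sigma_n\le\sigma_{m-1}<\log N$, so Lemma~\ref{fast}
applies. Together with Lemma~\ref{far}, it yields
$$
\PP[\tau(-1)>N]\le\frac{5\sigma_n}{n}\le\frac{5\log N}{n\sqrt k}
\sim 20\sqrt{\log m}\;\frac{\log N}{m}\qquad(N\to\infty).
$$
Since $\log m\sim H^{-1}\log\log N$, the upper bound in \eqref{main} follows from
\eqref{defL}.

\section{Proof of the lower bound in Theorem \ref{persist}}\label{seclower}
With a fixed positive probability, $V(0)$ is much higher than $V(n)$, and a quick
passage from $n$ to $0$ is then very unlikely. Such a passage consists of $n$
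descents, and no single descent is very unlikely to be quick. Hence, on average,
many descents are slow. The next lemma makes this precise.

\begin{lem}\label{slow}
There are absolute constants $c>0$ and $n_0$ such that, for all integers
$n\ge n_0$ and $N\ge1$ with $\log N\le\sigma_n$,
$$
\PP[\tau(-1)>N]\ge\frac{c\,\sigma_n}{n\sqrt{\log n}}.
$$
\end{lem}

\begin{proof}
For $x\in\ZZ$, let
$$
t_x:=P^x_\omega[\tau(x-1)>N],\qquad u_x:=-\log(1-t_x)\ge0 .
$$
These sequences are stationary, and $E[t_0]=\PP[\tau(-1)>N]$.

{\it Step 1: a lower bound for $E[u_0]$.} We claim that
\begin{equation}\label{cross}
\prod_{x=1}^n(1-t_x)\le P^n_\omega[\tau(0)\le nN]\le nND_n\le nNe^{V(n)}.
\end{equation}
By the strong Markov property, the product is the probability that each of the
$n$ successive descents from $n$ to $0$ takes at most $N$ steps. This gives the
first inequality. If $\tau(0)\le nN$, then there is a time $j\in\{0,\dots,nN-1\}$
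at which the walk is at $n$ and after which it hits $0$ before $n+1$, namely its
last visit to $n$ before $\tau(0)$. For each fixed $j$, this has probability at
most $D_n$ by the Markov property, which gives the second inequality. The third
follows from \eqref{ruin} and $V(0)=0$.

Since $\log(nN)\le2\sigma_n$ by \eqref{sigma}, taking logarithms in \eqref{cross}
yields
$$
\sum_{x=1}^nu_x\ge-V(n)-2\sigma_n .
$$
The sum is always non-negative, and it is at least $\sigma_n$ on the event
$\{V(n)\le-3\sigma_n\}$. This event has probability $\kappa:=P[X_0\le-3]>0$.
Therefore
\begin{equation}\label{mean}
nE[u_0]\ge\kappa\sigma_n .
\end{equation}

{\it Step 2: from $u_0$ to $t_0$.} The walk can reach $-1$ in one jump, so
$1-t_0\ge1-\omega_0=(1+e^{-X_0})^{-1}$ and $u_0\le1+|X_0|$. Moreover,
$\log y\le y-1$ with $y=1/(1-t_0)$ gives $(1-t_0)u_0\le t_0$. Thus, for any
$a\ge0$,
$$
u_0\le t_0(1+u_0)\le t_0(2+|X_0|)\le(2+a)\,t_0+|X_0|\,{\bf 1}_{\{|X_0|>a\}} .
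$$
For $a=\sqrt{2\log n}$, the last term has expectation
$\sqrt{2/\pi}\,e^{-a^2/2}\le1/n$. By \eqref{mean},
$$
\big(2+\sqrt{2\log n}\big)\,\PP[\tau(-1)>N]\ge\frac{\kappa\sigma_n-1}{n}.
$$
As $\sigma_n\ge\sqrt n$, the lemma follows.
\end{proof}

Now take $n:=b(\log N)$, so that $\sigma_n\ge\log N$ and
$\log n\sim H^{-1}\log\log N$. Lemma~\ref{slow} and \eqref{defL} give the lower
bound in \eqref{main}. If $V=B_H$, then $L(x)\to1$, so $L$ can be absorbed in the
constants. This completes the proof of Theorem~\ref{persist}.

\section{Proof of Theorem \ref{extinct}}\label{secext}
We have $\mathcal T>n$ exactly when the walk visits $n$ before $-1$. Thus
$\PP[\mathcal T>n]=p_n$, and the upper bound is Lemma~\ref{far}.

For the lower bound, let $n$ be large and set
$$
N:=\big\lceil\exp\big(4\sigma_n\sqrt{\log n}\big)\big\rceil,\qquad
k:=\lceil25\log n\rceil .
$$
By \eqref{sigma},
$\log N\le5\sigma_n\sqrt{\log n}\le\sqrt k\,\sigma_n\le\sigma_{kn}$. We may
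therefore apply Lemma~\ref{fast} to $(n,N)$ and Lemma~\ref{slow} to $(kn,N)$:
$$
p_n+\frac3n\ge\PP[\tau(-1)>N]\ge\frac{c\,\sigma_{kn}}{kn\sqrt{\log(kn)}}
\ge\frac{c\,\sigma_n}{n\sqrt{k\log(kn)}}\sim\frac{c\,\sigma_n}{5n\log n}.
$$
The term $3/n$ is negligible because $\sigma_n\ge\sqrt n$. Since
$\sigma_n/n=n^{-(1-H)}\sqrt{\ell(n)}$, the theorem is proved. \qed

\end{document}
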